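\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}

\usepackage{bm}
\usepackage{amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ps}{p^{\mathrm{ss}}}

\begin{document}

\title{Sharp Reverse Fluctuation-Response Inequalities at Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fluctuation-response inequalities bound the variance of an observable from below by its responses to step changes of the transition rates. The known identities that close the gap require either an infinite observation time or the response to a pulse at every intermediate time. Here we show that, in any steady state of a finite Markov jump process, step responses at a single observation time determine the variance of every additive observable, and that the inequality can be reversed. The gap obeys a cubic inequality whose only constant is the largest asymmetry $\kappa$ of short-time cross-correlations, which is bounded by the cycle affinity. For dwelling-time observables, the dynamically generated variance exceeds the multi-parameter response bound by at most the factor $(4+\kappa^2)/3$, and this factor is optimal for every $\kappa$. With responses to the initial state included, the bound accounts for at least $8/9$ of the total variance in equilibrium. Far from equilibrium, the worst ratio of variance to bound grows as $(4\kappa^2/81)^{1/3}$, prefactor included. None of these factors involves the network size, the spectral gap, or the observation time. For relaxation from a non-stationary state, we give an exact expression for the gap and show that no such factor exists.
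\end{abstract}

\maketitle

\section{Introduction}

Near equilibrium, fluctuation and response carry the same information. The fluctuation-dissipation theorem \cite{kubo} can be read in both directions: spontaneous noise predicts the effect of a weak force, and a measured susceptibility predicts the noise. In particular, an observable that responds weakly must also fluctuate weakly. How much of this second direction survives in a driven system is a basic question for non-equilibrium response theory.

The first direction is well understood. Agarwal \cite{agarwal}, Baiesi, Maes, and Wynants \cite{baiesi}, and Seifert and Speck \cite{seifert} wrote non-equilibrium responses as correlation functions. Dechant and Sasa \cite{dechant} introduced the fluctuation-response inequality (FRI). Kwon et al.\ \cite{kwon} obtained a multi-parameter FRI in steady states, which bounds the variance from below by a sum of squared edge responses. Zheng and Lu \cite{zhenglu} derived such inequalities from an edge-wise response equality, extended them beyond steady states, and proved that they tighten as parameters are added. Their monotonicity results do not say how close the tightest bound comes to the variance.

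Two kinds of exact fluctuation-response relation (FRR) address this gap. Aslyamov, Ptaszy\'nski, and Esposito \cite{frr1,frr2,frr3} showed that it closes in the long-time limit. At finite time, Aslyamov and Esposito \cite{dfrr} expressed the variance through the initial variability and the responses to pulses at all intermediate times. Vu et al.\ \cite{vu} developed a martingale formulation for general Markov processes, including equality conditions, and Zheng and Lu \cite{memory} treated processes with memory through history-resolved responses. These finite-time identities use a continuum of perturbations. When only step perturbations are applied, they return a lower bound. Upper bounds on the variance are available as inverse uncertainty relations \cite{itur,bebon}, which rely on relaxation data such as a spectral gap. To our knowledge, the multi-parameter FRI has no known converse at finite time.

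In this paper, we prove such a converse and determine its best constants. We first derive a finite-time FRR, \cref{eq:frr}, that needs only step responses at one observation time. We then obtain the main result, the cubic inequality \cref{eq:cubic}, which bounds the gap of the FRI from above in every steady state. It gives two-sided bounds whose constants are controlled by thermodynamic driving. One of these constants is optimal at every level of irreversibility, and the other is optimal in the strongly irreversible limit. We close with solvable examples, one of which shows that the steady-state assumption cannot be dropped. All results are analytical.

\section{Step Response of Markov Jump Processes}

This section fixes notation and recalls known relations. Consider an irreducible Markov jump process $x(t)$ on finitely many states, with time-independent rates $R_{ij}$ for the jump $j\to i$. Its distribution is $p(t)$ and its steady state is $\ps$. Sums over $i\ne j$ run over the ordered pairs with $R_{ij}>0$. We study additive observables on $[0,\tau]$,
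\begin{equation}
 Q=\sum_{i\ne j}a_{ij}N_{ij}+\sum_j b_jT_j ,
 \label{eq:Q}
\end{equation}
where $N_{ij}$ counts jumps, $T_j$ is the dwelling time in state $j$, and the weights are fixed. We call $Q$ a \emph{dwelling observable} when all $a_{ij}$ vanish.

A step perturbation changes one rate during the whole window and leaves $p(0)$ fixed. Its response is \cite{zhenglu}
\begin{equation}
 \chi_{ij}\equiv\frac{\partial\langle Q\rangle}{\partial\ln R_{ij}}=\Cov(Q,\Theta_{ij}),
 \label{eq:chi}
\end{equation}
where $\Theta_{ij}=N_{ij}-R_{ij}T_j$ is the dynamical discrepancy. The discrepancies are mutually uncorrelated, have variances $\langle N_{ij}\rangle$, and have zero mean given $x(0)$. Define
\begin{equation}
 \Psi=\sum_{i\ne j}\frac{\chi_{ij}^2}{\langle N_{ij}\rangle},\qquad
 V_0=\Var\big[\langle Q\,|\,x(0)\rangle\big].
 \label{eq:Psi}
\end{equation}
The initial variability $V_0$ \cite{dfrr} is also a sum of squared responses. If $p_j(0)$ is reweighted by $e^{\theta_j}$ and normalized, then $V_0=\sum_j(\partial_{\theta_j}\langle Q\rangle)^2/p_j(0)$, summed over the occupied states.

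Let $\mathcal W$ be the linear span of the $\Theta_{ij}$ and of all functions of $x(0)$. The mean-square distance from $Q$ to $\mathcal W$ is
\begin{equation}
 \Delta\equiv\Var[Q]-\Psi-V_0\ \ge 0 .
 \label{eq:gap}
\end{equation}
This is the multi-parameter FRI \cite{kwon,zhenglu}, sharpened by the initial variability \cite{dfrr}. It is the tightest Cram\'er-Rao bound available from step changes of the rates and changes of the initial distribution, because all their score functions lie in $\mathcal W$. Our aim is to bound $\Delta$ from above.

We need the time-resolved form of these quantities. Write $\nabla_{ij}u=u_i-u_j$ and $(Lu)_j=\sum_{i\ne j}R_{ij}\nabla_{ij}u$. Let $g_j(s)$ be the mean value accumulated during a time $s$ from state $j$. It solves
\begin{equation}
 \dot g=Lg+f,\quad g(0)=0,\quad f_j=b_j+\sum_{i\ne j}a_{ij}R_{ij}.
 \label{eq:g}
\end{equation}
Set $k_{ij}(s)=a_{ij}+\nabla_{ij}g(s)$, and let $Q(t)$ be the value accumulated up to time $t$. By \cref{eq:g}, the increment of $Q(t)+g_{x(t)}(\tau-t)$ has no drift, so
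\begin{equation}
 Q=g_{x(0)}(\tau)+\sum_{i\ne j}\int_0^\tau k_{ij}(\tau-t)\,\dd\Theta_{ij}(t).
\end{equation}
The isometry for compensated counting processes \cite{bremaud} then gives
\begin{subequations}\label{eq:dyn}
\begin{align}
 \chi_{ij}&=\int_0^\tau R_{ij}p_j(t)\,k_{ij}(\tau-t)\,\dd t,\\
 \Var[Q]-V_0&=\sum_{i\ne j}\int_0^\tau R_{ij}p_j(t)\,k_{ij}(\tau-t)^2\,\dd t .
\end{align}
\end{subequations}
This is the dynamical FRR of Refs.~\cite{dfrr,vu}. A step response is only a time average of the kernel $k_{ij}$, so \cref{eq:dyn} does not by itself bound $\Delta$ in terms of the $\chi_{ij}$.

\section{Finite-Time Equality from Step Responses}

\subsection{Steady States}

Let $p(0)=\ps$. For functions of the state, define $(u,w)=\sum_j\ps_ju_jw_j$, $\|u\|^2=(u,u)$, and the Dirichlet form
\begin{equation}
 \cE(u,w)=\frac12\sum_{i\ne j}R_{ij}\ps_j\,\nabla_{ij}u\,\nabla_{ij}w .
\end{equation}
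Stationarity implies $\cE(u)\equiv\cE(u,u)=-(u,Lu)$. Adding a constant to all $b_j$ only shifts $Q$, so in derivations we take $f$ to have zero steady-state mean. Then $g(s)$ has zero mean and $V_0=\|g(\tau)\|^2$.

Introduce the time average $G=\tau^{-1}\int_0^\tau g(s)\,\dd s$ and the deviation $v(s)=g(s)-G$. Since $\langle N_{ij}\rangle=\tau R_{ij}\ps_j$, \cref{eq:dyn} becomes
\begin{equation}
 \nabla_{ij}G=\frac{\chi_{ij}}{\langle N_{ij}\rangle}-a_{ij},\qquad
 \Delta=2\int_0^\tau\cE(v)\,\dd s .
 \label{eq:G}
\end{equation}
The first relation makes $G$ measurable. The step responses on a spanning tree fix its differences, and $\sum_j\langle T_j\rangle G_j=0$ fixes its constant.

Integrating \cref{eq:g} gives $g(\tau)=\tau(f+LG)$, and hence
\begin{equation}
 \dot v=Lv+g(\tau)/\tau .
 \label{eq:v}
\end{equation}
Take the inner product with $2v$ and integrate. The constant source drops out because $v$ has zero time average. With $v(0)=-G$ and $v(\tau)=g(\tau)-G$, we find
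\begin{equation}
 \Delta=\|v(0)\|^2-\|v(\tau)\|^2=2\big(G,g(\tau)\big)-V_0 .
 \label{eq:energy}
\end{equation}
The function $g(\tau)$ is also fixed by the step responses. Multiplying $g(\tau)=\tau(f+LG)$ by $\ps_j$ and using \cref{eq:G} yields
\begin{equation}
 W_j\equiv b_j\langle T_j\rangle+\sum_{i\ne j}\chi_{ij}=\ps_j\,\langle Q\,|\,x(0)=j\rangle .
 \label{eq:W}
\end{equation}
Combining \cref{eq:gap,eq:energy,eq:W}, we obtain, for every additive observable and every $\tau>0$,
\begin{equation}
 \Var[Q]=\sum_{i\ne j}\frac{\chi_{ij}^2}{\langle N_{ij}\rangle}+2\sum_jG_jW_j .
 \label{eq:frr}
\end{equation}
\Cref{eq:W,eq:frr} hold without centering $f$, provided that $G$ is given zero mean. Polarization gives the covariance of two observables, with last term $\sum_j(G_jW_j'+G_j'W_j)$.

The right-hand side of \cref{eq:frr} contains only the weights, the means $\langle N_{ij}\rangle$ and $\langle T_j\rangle$, and the step responses at the single time $\tau$. In Ref.~\cite{dfrr}, the same variance is an infinite series over Fourier modes of the response kernels, and $\Psi$ is the zero mode. \Cref{eq:frr} sums the other modes in closed form. Its last term stays bounded as $\tau\to\infty$, which recovers the long-time FRRs \cite{frr1,frr2,frr3}.

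\subsection{Relaxation Processes}

For arbitrary $p(0)$, the gap can be moved to the final state by the standard Poisson-equation decomposition \cite{klo}. Let $h$ solve $Lh=\bar f-f$, where $\bar f$ is the steady-state mean of $f$. Summing the increments of $h_{x(t)}$ gives
\begin{equation}
 Q+h_{x(\tau)}=\tau\bar f+h_{x(0)}+\sum_{i\ne j}(a_{ij}+\nabla_{ij}h)\Theta_{ij}.
 \label{eq:poisson}
\end{equation}
The right-hand side lies in $\mathcal W$, so $Q$ and $h_{x(\tau)}$ are equally far from $\mathcal W$. Therefore
\begin{equation}
 \Delta=\Var[h_{x(\tau)}]-\Psi^{h}-V_0^{h}\le\tfrac14(\max h-\min h)^2,
 \label{eq:relax}
\end{equation}
where $\Psi^h$ and $V_0^h$ are the quantities of \cref{eq:Psi} for the observable $h_{x(\tau)}$. Correlating \cref{eq:poisson} with $\Theta_{ij}$ shows that $\nabla_{ij}h$ is the long-time limit of $\chi_{ij}/\langle N_{ij}\rangle-a_{ij}$. The bound in \cref{eq:relax} is uniform in time, but it can be large for slowly relaxing systems. In steady states, a much stronger statement holds.

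\section{From the Equality to Reverse Fluctuation-Response Inequalities}

Throughout this section, the process starts in its steady state.

\subsection{The Cubic Inequality}

Two more quantities are needed. The first is the response power with the direct effect on the counted jumps removed,
\begin{equation}
 \Phi=\sum_{i\ne j}\frac{(\chi_{ij}-a_{ij}\langle N_{ij}\rangle)^2}{\langle N_{ij}\rangle}=2\tau\,\cE(G).
 \label{eq:Phi}
\end{equation}
For dwelling observables, $\Phi=\Psi$. The second measures irreversibility:
\begin{equation}
 \kappa=\max_{u,w}\frac{|\cB(u,w)|}{\sqrt{\cE(u)\cE(w)}},
 \label{eq:kappa}
\end{equation}
where $\cB(u,w)=\frac12[(u,Lw)-(w,Lu)]$ and $u,w$ are non-constant. In probability theory, $\kappa$ is the constant of the sector condition \cite{klo}. Physically, the ratio in \cref{eq:kappa} is the normalized short-time asymmetry of the cross-correlation between $u$ and $w$ \cite{ohga}. We have $\kappa=0$ exactly when detailed balance holds.

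Our main result is that, for every network, every additive observable, and every $\tau>0$,
\begin{equation}
 \boxed{\ \Delta\left(1+\frac{\Delta}{V_0}\right)^{2}\le\frac{1+\kappa^2}{3}\,\Phi\ }
 \label{eq:cubic}
\end{equation}
If $V_0=0$, then $\Delta=0$ by \cref{eq:energy}, and the left-hand side is read as zero. The proof is given in Appendix~\ref{app:proof}. Thus the part of the variance that step responses miss is bounded by the step responses themselves.

In general, $\Phi$ cannot be replaced by $\Psi$. The quantities $\Delta$, $V_0$, and $\Phi$ depend on $Q$ only through $f$. At fixed $f$, the choice $a_{ij}=-\nabla_{ij}G$ makes $\Psi=0$ and leaves $\Delta$ unchanged.

\subsection{Two-Sided Bounds}

Keeping either term inside the bracket of \cref{eq:cubic} gives
\begin{subequations}\label{eq:two}
\begin{align}
 \Delta&\le\frac{1+\kappa^2}{3}\,\Phi,\label{eq:twoa}\\
 \Delta&\le\left[\frac{4(1+\kappa^2)}{81}\right]^{1/3}(\Phi+V_0).\label{eq:twob}
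\end{align}
\end{subequations}
The second line uses $\Phi V_0^2\le\frac4{27}(\Phi+V_0)^3$. At $\kappa=0$, the full inequality does better. With $y=\Delta/V_0$, it gives $\Phi+V_0\ge[1+3y(1+y)^2]V_0$. Since
\begin{equation*}
 1+3y(1+y)^2-8y=\tfrac19\big[(3y-1)^2(3y+8)+1\big]>0,
\end{equation*}
we obtain $\Delta\le(\Phi+V_0)/8$ in equilibrium.

For dwelling observables, these results make the FRI two-sided:
\begin{subequations}\label{eq:sandwich}
\begin{gather}
 \Psi\le\Var[Q]-V_0\le\frac{4+\kappa^2}{3}\,\Psi,\label{eq:sa}\\
 1\le\frac{\Var[Q]}{\Psi+V_0}\le1+\left[\frac{4(1+\kappa^2)}{81}\right]^{1/3}.\label{eq:sb}
\end{gather}
\end{subequations}
In equilibrium, the upper bound in \cref{eq:sb} can be lowered to $9/8$. All terms in \cref{eq:two} are quadratic forms in $Q$, so these bounds also hold as matrix inequalities for several observables.

\Cref{eq:sa} restores the second direction of the fluctuation-dissipation theorem. Choose the single step perturbation $\partial_\lambda\ln R_{ij}=\chi_{ij}/\langle N_{ij}\rangle$. Its response $\partial_\lambda\langle Q\rangle$ and its Fisher information $\mathcal I(\lambda)$ both equal $\Psi$, so
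\begin{equation}
 \frac{(\partial_\lambda\langle Q\rangle)^2}{\mathcal I(\lambda)}\ge\frac{3}{4+\kappa^2}\big(\Var[Q]-V_0\big).
\end{equation}
A noisy dwelling observable must therefore be sensitive to some constant perturbation. In equilibrium, no time-dependent rate protocol can improve on this squared response per unit Fisher information by more than the factor $4/3$, since the FRI bounds every such protocol by $\Var[Q]-V_0$ \cite{dfrr,vu}.

\subsection{Thermodynamic Forms}

Suppose that every transition has a reverse. Let $\cF_c$ be the affinity of a simple cycle $c$ with $n_c$ states, and let $\cF=\max_c|\cF_c|$. Ohga, Ito, and Kolchinsky \cite{ohga} bounded the ratio in \cref{eq:kappa} for every pair of observables. In our notation, their theorem reads
\begin{equation}
 \kappa\le\max_c\frac{\tanh(|\cF_c|/2n_c)}{\tan(\pi/n_c)}\le\frac{\cF}{2\pi}.
 \label{eq:oik}
\end{equation}
All the bounds above remain valid with $\kappa$ replaced by either expression. For example, dwelling observables obey
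\begin{equation}
 \Psi\le\Var[Q]-V_0\le\left(\frac43+\frac{\cF^2}{12\pi^2}\right)\Psi .
 \label{eq:affinity}
\end{equation}
The ratio in \cref{eq:sb} likewise grows at most as $\cF^{2/3}$. These bounds use no kinetic information.

The entropy production rate $\sigma$ can be used in place of $\kappa$. Appendix~\ref{app:proof} shows that
\begin{equation}
 \sqrt{\Delta}\left(1+\frac{\Delta}{V_0}\right)\le\sqrt{\frac{\Phi}{3}}+(\max G-\min G)\sqrt{\frac{\sigma\tau}{6}} .
 \label{eq:entropy}
\end{equation}
A measured violation of the equilibrium inequality thus gives a lower bound on dissipation.

\subsection{Optimality of the Constants}

Let $C_1(\kappa)$ and $C_2(\kappa)$ be the suprema of $\Delta/\Psi$ and $\Delta/(\Psi+V_0)$, respectively. They are taken over all finite irreducible networks with asymmetry at most $\kappa$, all non-constant dwelling observables, and all $\tau$. We prove in Appendix~\ref{app:sharp} that
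\begin{subequations}\label{eq:sharp}
\begin{gather}
 C_1(\kappa)=\frac{1+\kappa^2}{3}\quad\text{for every }\kappa\ge0,\label{eq:C1}\\
 \lim_{\kappa\to\infty}\frac{C_2(\kappa)}{(4\kappa^2/81)^{1/3}}=1.\label{eq:C2}
\end{gather}
\end{subequations}
Hence \cref{eq:sa} cannot be improved at any $\kappa$, and \cref{eq:sb} has the correct exponent and prefactor.

The two limits come from different mechanisms. In the first, a slow variable drags a fast one, whose response kernel changes sign halfway through the window. In the second, weakly damped oscillations complete whole periods within the window, so that their kernels average out.

\section{Solvable Examples}

\subsection{A Two-State Network}

Let the two rates sum to $r$, and let $b$ have unit steady-state variance. Put $z=r\tau$, $\varphi_1=(1-e^{-z})/z$, and $\varphi_2=(1-\varphi_1)/z$. Then $g(\tau)=\tau\varphi_1f$ and $G=\tau\varphi_2f$, so
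\begin{equation}
\begin{gathered}
 \Psi=2\tau^2z\varphi_2^2,\qquad V_0=\tau^2\varphi_1^2,\\
 \Delta=\tau^2\varphi_1(2\varphi_2-\varphi_1).
\end{gathered}
 \label{eq:twostate}
\end{equation}
Their sum is the familiar variance $2\tau^2\varphi_2$, as \cref{eq:frr} requires. As $z\to0$, we have $\Delta/\Psi\to1/3$, which saturates \cref{eq:sa}.

In any equilibrium network, $L$ is self-adjoint, and $\Psi$, $V_0$, and $\Delta$ are sums of \cref{eq:twostate} over modes with common non-negative weights. Therefore
\begin{equation}
 C_2(0)=\max_{z>0}\frac{\varphi_1(2\varphi_2-\varphi_1)}{2z\varphi_2^2+\varphi_1^2}.
\end{equation}
The ratio exceeds $1/10$ at $z=3$, so the simple bound $C_2(0)\le1/8$ is nearly optimal.

\subsection{A Driven Three-State Ring}

Take $\tau=1$ and $\ps=(\frac{1-\delta}2,\frac{1-\delta}2,\delta)$. Give each edge the steady fluxes $j_+$ and $j_-$ in the two directions, with $j_+/j_-=e^{\cF/3}$. The rates are these fluxes divided by the probability of the departure state.

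After centering, the functions $u=(1,-1,0)$ and $w=(0,0,1)$ are orthogonal, with squared norms $1-\delta$ and $\delta(1-\delta)$. They satisfy
\begin{equation*}
\begin{gathered}
 \cE(u)=3(j_++j_-),\quad \cE(w)=j_++j_-,\\
 \cE(u,w)=0,\quad |\cB(u,w)|=|j_+-j_-| .
\end{gathered}
\end{equation*}
Hence $\kappa=\tanh(\cF/6)/\sqrt3$. Choose $\delta=\epsilon^2/3$ and $j_++j_-=\epsilon(1-\delta)/3$. In the normalized basis, with a suitable sign for $w$, the generator is then the matrix in \cref{eq:slowfast} with $k=\kappa$. The calculation given there provides observables for which, as $\epsilon\to0$,
\begin{equation}
 \frac{\Var[Q]-V_0}{\Psi}\to\frac43+\frac19\tanh^2\frac{\cF}{6}.
\end{equation}
This ring saturates \cref{eq:sa} and the first inequality of \cref{eq:oik} together, at every affinity.

\subsection{A Long Relaxing Chain}

We now show that no bound of the form $\Var[Q]\le C(\kappa)(\Psi+V_0)$ holds for arbitrary initial distributions. Take states $0,1,\dots,n+1$, start in state $0$, and set $\tau=2$. Then $V_0=0$. Let $R_{10}=1$ and $R_{j+1,j}=n$ for $1\le j\le n$, initially with no backward jumps. Choose $b_0=c$, $b_1=\dots=b_n=1$, and $b_{n+1}=0$. If $t_1$ is the first jump time and $D$ is the sum of the next $n$ holding times, then
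\begin{equation}
 Q=c\min(t_1,2)+\min\big(D,\max(2-t_1,0)\big).
\end{equation}

The response $\chi_{10}$ is affine in $c$ with slope $3e^{-2}-1\ne0$, so we can choose $c$ to make it vanish. This value of $c$ converges as $n\to\infty$, because $D\to1$ in mean square. Each other rate rescales one holding time of mean $1/n$, and $Q$ is $1$-Lipschitz in $D$. Thus $|\chi_{j+1,j}|\le1/n$. Also, $\langle N_{j+1,j}\rangle\ge\operatorname{Prob}(t_1+D\le2)\to1-e^{-1}$. It follows that $\Psi=O(1/n)$.

The limiting $Q$ is a function of $t_1$ with slope $c$ on $(0,1)$ and slope $c-1$ on $(1,2)$. It is not constant, so $\Var[Q]$ has a positive limit and $\Var[Q]/\Psi\to\infty$.

Finally, add backward rates $\eta>0$ at fixed $n$. The chain becomes irreducible and satisfies detailed balance, so $\kappa=0$. By \cref{eq:dyn}, the new edges contribute $O(\eta)$ to $\Psi$, and all other terms are continuous as $\eta\to0$. The ratio is therefore unbounded even at $\kappa=0$.

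\section{Conclusion}

In a steady state, step responses at one observation time determine the variance of every additive observable, and the multi-parameter FRI has a converse. Its gap obeys a cubic inequality governed by the asymmetry of cross-correlations. For dwelling observables, step responses account for at least $3/4$ of the dynamical variance in equilibrium, and for at least the fraction $3/(4+\kappa^2)$ under driving. Both fractions are optimal. A large discrepancy between steady-state noise and step response is thus evidence of strong driving. For relaxation processes, the gap is given by \cref{eq:relax} and admits no comparable relative bound.

Two questions about the constants remain open. We have determined $C_2(\kappa)$ only at $\kappa=0$ and asymptotically at large $\kappa$. Our constants are optimal in terms of $\kappa$, and \cref{eq:sa} is optimal in terms of the affinity for three-state rings. We have not shown that the growth with $\cF$ in \cref{eq:affinity} is optimal for large networks.

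\appendix

\section{Proof of the cubic inequality}\label{app:proof}

We use the standard form of the sector condition \cite{klo}, with its constant made explicit.

\begin{lemma}[Sector Bound]\label{lem:sector}
For all functions $u$ and $w$ of the state,
\begin{equation}
 |(u,Lw)|\le\sqrt{(1+\kappa^2)\,\cE(u)\,\cE(w)} .
\end{equation}
\end{lemma}

\begin{proof}
Both sides are unchanged by adding constants to $u$ or $w$. On zero-mean functions, $\cE$ is an inner product by irreducibility. Write $\cB(u,w)=\cE(u,Yw)$. In this inner product, $Y$ is antisymmetric and has norm $\kappa$. Then $(u,Lw)=-\cE(u,w-Yw)$, and $\cE(w-Yw)=\cE(w)+\cE(Yw)\le(1+\kappa^2)\cE(w)$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

The main step is to test \cref{eq:v} against a function that has both zero time average and zero initial value. Polynomial corrections of this kind are familiar from discontinuous Galerkin time stepping \cite{thomee}. Let $\ell(s)=2s/\tau-1$ and
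\begin{equation}
 u(s)=v(s)-\ell(s)G .
\end{equation}
Then $u(0)=0$, $\int_0^\tau u\,\dd s=0$, and $u(\tau)=g(\tau)-2G$. \Cref{eq:v} gives
\begin{equation}
 \dot u=Lv+u(\tau)/\tau .
\end{equation}
Take the inner product with $2u$ and integrate. The constant term again drops out, leaving
\begin{equation*}
 \|u(\tau)\|^2=2\int_0^\tau(v,Lv)\,\dd s-2\int_0^\tau\ell\,(G,Lv)\,\dd s .
\end{equation*}
By \cref{eq:G}, this is the identity
\begin{equation}
 \Delta+\|u(\tau)\|^2=-2\int_0^\tau\ell(s)\,\big(G,Lv(s)\big)\,\dd s .
 \label{eq:key}
\end{equation}

If $\Delta=0$, there is nothing to prove, so assume $\Delta>0$. \Cref{eq:energy} states that $\Delta=-(g(\tau),u(\tau))$. Hence $V_0>0$ and $\|u(\tau)\|^2\ge\Delta^2/V_0$. Suppose that $|(G,Lw)|\le H\sqrt{\cE(w)}$ for all $w$ and some constant $H$. Using $\int_0^\tau\ell^2\,\dd s=\tau/3$ and $\int_0^\tau\cE(v)\,\dd s=\Delta/2$, we find from \cref{eq:key} that
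\begin{equation}
 \Delta+\frac{\Delta^2}{V_0}\le H\sqrt{\frac{2\tau\Delta}{3}} .
 \label{eq:H}
\end{equation}
By \cref{lem:sector} and \cref{eq:Phi}, we may take $2\tau H^2=(1+\kappa^2)\Phi$. Squaring \cref{eq:H} and dividing by $\Delta$ proves \cref{eq:cubic}.

For \cref{eq:entropy}, let $J_{ij}=R_{ij}\ps_j-R_{ji}\ps_i$ and $\mathcal A_{ij}=R_{ij}\ps_j+R_{ji}\ps_i$. Direct expansion gives
\begin{equation}
 (G,Lw)=-\cE(G,w)+\sum_{i<j}J_{ij}\frac{G_i+G_j}{2}\nabla_{ij}w .
\end{equation}
Stationarity allows us to shift $G$ by a constant in the sum, so that $|G_j|\le(\max G-\min G)/2$. We also have $\sum_{i<j}\mathcal A_{ij}(\nabla_{ij}w)^2=2\cE(w)$ and
\begin{equation*}
 \sigma=\sum_{i<j}J_{ij}\ln\frac{R_{ij}\ps_j}{R_{ji}\ps_i}\ge2\sum_{i<j}\frac{J_{ij}^2}{\mathcal A_{ij}} .
\end{equation*}
The Cauchy-Schwarz inequality now permits the choice
\begin{equation*}
 H=\sqrt{\cE(G)}+\tfrac12(\max G-\min G)\sqrt\sigma ,
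\end{equation*}
and \cref{eq:H} becomes \cref{eq:entropy}.

\section{Proof of optimality}\label{app:sharp}

We set $\tau=1$. The upper bounds in \cref{eq:sharp} follow from \cref{eq:two}. For the lower bounds, we first show that any dissipative matrix can be approximated by Markov networks with almost the same asymmetry. We then construct two families of matrices.

\subsection{Realizing a Matrix by Markov Networks}

Let $A=\Omega-S$ be a real $d\times d$ matrix, with $\Omega$ antisymmetric and $S$ symmetric positive definite. Let $\kappa_A$ be the operator norm of $S^{-1/2}\Omega S^{-1/2}$. For $\xi\in\mathbb R^d$, solve $\dot\gamma=A\gamma+\xi$ with $\gamma(0)=0$, and put $\Gamma=\int_0^1\gamma\,\dd s$. Define
\begin{equation}
\begin{gathered}
 \Psi_A=2\,\Gamma\cdot S\Gamma,\qquad V_A=|\gamma(1)|^2,\\
 \Delta_A=2\,\Gamma\cdot\gamma(1)-V_A .
\end{gathered}
 \label{eq:matrix}
\end{equation}
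The calculation leading to \cref{eq:energy} also shows that $\Delta_A=2\int_0^1(\gamma-\Gamma)\cdot S(\gamma-\Gamma)\,\dd s$.

\begin{lemma}[Realization]\label{lem:real}
There are finite irreducible networks, indexed by large $N$, and dwelling observables such that $\kappa\le\kappa_A+O(N^{-1/2})$ and $(\Psi,V_0,\Delta)\to(\Psi_A,V_A,\Delta_A)$. If $\Omega=0$, these networks have $\kappa=0$.
\end{lemma}

\begin{proof}
Rotate coordinates so that $S=\operatorname{diag}(S_1,\dots,S_d)$. Take $dN$ spins $s_\alpha=\pm1$, labeled by $\alpha=(\mu,i)$ with $\mu\le d$ and $i\le N$. A second label is written $\beta=(\nu,j)$. Define $m_\mu=N^{-1/2}\sum_is_{(\mu,i)}$ and the cutoff
\begin{equation*}
 \rho(m)=\min\{1,\max(0,N^{1/4}+1-|m|_\infty)\}.
\end{equation*}
Let $m^{\alpha\beta}$ be $m$ with the spins $\alpha$ and $\beta$ omitted from the sums, and put $K_{\alpha\beta}=N^{-1}\Omega_{\mu\nu}\rho(m^{\alpha\beta})$. The matrix $K$ is antisymmetric, and $K_{\alpha\beta}$ does not depend on $s_\alpha$ or $s_\beta$. Since $\rho$ is $1$-Lipschitz,
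\begin{equation}
 K_{\alpha\beta}=N^{-1}\Omega_{\mu\nu}\rho(m)+O(N^{-3/2}),
 \label{eq:K}
\end{equation}
uniformly in the configuration. Let spin $\beta$ flip at the rate
\begin{equation}
 \frac12\Big(S_\nu-s_\beta\sum_\alpha K_{\alpha\beta}s_\alpha\Big).
\end{equation}
By \cref{eq:K} and the cutoff, the sum is $O(N^{-1/4})$. All flip rates are therefore positive for large $N$, and the network is irreducible.

Write $\partial_\beta w=\frac12(w|_{s_\beta=1}-w|_{s_\beta=-1})$. The generator is
\begin{equation}
 Lw=-\sum_\beta S_\nu s_\beta\,\partial_\beta w+\sum_{\alpha,\beta}K_{\alpha\beta}s_\alpha\,\partial_\beta w .
 \label{eq:Lspin}
\end{equation}
For $\alpha\ne\beta$, split $\partial_\beta w=w_{\alpha\beta}+s_\alpha\partial_\alpha\partial_\beta w$, where $w_{\alpha\beta}$ is independent of $s_\alpha$. The second-derivative terms cancel in \cref{eq:Lspin} by antisymmetry. Under the uniform distribution, averaging over $s_\alpha$ gives
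\begin{equation*}
 \langle uK_{\alpha\beta}s_\alpha w_{\alpha\beta}\rangle
 =\langle K_{\alpha\beta}\,\partial_\alpha u\,w_{\alpha\beta}\rangle
 =\langle K_{\alpha\beta}\,\partial_\alpha u\,\partial_\beta w\rangle .
\end{equation*}
Consequently,
\begin{equation}
 \langle uLw\rangle=-\sum_\beta S_\nu\langle\partial_\beta u\,\partial_\beta w\rangle
 +\sum_{\alpha,\beta}\langle K_{\alpha\beta}\,\partial_\alpha u\,\partial_\beta w\rangle .
\end{equation}
Taking $u=1$ shows that the uniform distribution is stationary. The two sums are then $\cE(u,w)$ and $\cB(u,w)$.

The leading matrix in \cref{eq:K} is $\rho(m)\Omega$ tensored with the projector onto constant vectors in $\mathbb R^N$. After normalization by $S^{-1/2}$ on both sides, its norm is at most $\kappa_A$. The remainder has norm $O(N^{-1/2})$. Applying these bounds in each configuration, and then the Cauchy-Schwarz inequality to the average, gives $\kappa\le\kappa_A+O(N^{-1/2})$. If $\Omega=0$, then $\cB=0$.

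For $z\in\mathbb R^d$, write $\hat z=z\cdot m$. These functions have zero mean, $(\hat z,\hat z')=z\cdot z'$, and $\cE(\hat z)=z\cdot Sz$. By \cref{eq:Lspin}, the difference $L\hat z-\widehat{Az}$ vanishes when $|m|_\infty\le N^{1/4}-1$, and it is $O(\sqrt N|z|)$ everywhere. By Hoeffding's inequality \cite{hoeffding}, the remaining configurations have probability at most $2d\exp[-(N^{1/4}-1)^2/2]$. The norm of the difference therefore decays faster than any power of $N$.

Choose $b=\hat\xi$. Duhamel's formula gives
\begin{equation*}
 g(s)-\hat\gamma(s)=\int_0^se^{(s-r)L}\big[L\hat\gamma(r)-\widehat{A\gamma(r)}\big]\dd r .
\end{equation*}
Since $e^{sL}$ is a contraction, $\|g(s)-\hat\gamma(s)\|$ decays faster than any power of $N$, uniformly on $[0,1]$. The same holds for $\cE(g(s)-\hat\gamma(s))$, because $\cE(w)\le N\operatorname{tr}(S)\|w\|^2$. \Cref{eq:energy,eq:Phi} now give the stated limits.
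\end{proof}

\subsection{Optimality for the Dynamical Variance}

For $k\ge0$ and $\epsilon>0$, take
\begin{equation}
 A=\begin{pmatrix}-\epsilon&-k\\ k&-1/\epsilon\end{pmatrix},\qquad
 \xi=\frac1{\sqrt\epsilon}\begin{pmatrix}2\\-k\end{pmatrix}.
 \label{eq:slowfast}
\end{equation}
Then $\kappa_A=k$. The variables $y_1=\sqrt\epsilon\,\gamma_1$ and $y_2=\gamma_2/\sqrt\epsilon$ start at zero and satisfy
\begin{equation}
 \dot y_1=2-\epsilon(y_1+ky_2),\qquad \epsilon\dot y_2=k(y_1-1)-y_2 .
\end{equation}
The second equation gives
\begin{equation*}
 y_2(s)=\frac k\epsilon\int_0^se^{-(s-r)/\epsilon}\,[y_1(r)-1]\,\dd r ,
\end{equation*}
so $\sup|y_2|\le k(1+\sup|y_1|)$ on $[0,1]$. The first equation then shows that both variables stay bounded as $\epsilon\to0$. It follows that $y_1\to2s$ uniformly, and that $y_2\to k(2s-1)$ for each $s>0$.

In these variables, the quadratic form of $S$ is $y_1^2+y_2^2$. Dominated convergence gives
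\begin{equation}
 \Psi_A\to2,\qquad \Delta_A\to\frac23(1+k^2).
\end{equation}
By \cref{lem:real}, $C_1(\kappa)\ge(1+k^2)/3$ for every $k<\kappa$, and also for $k=\kappa=0$. Letting $k$ increase to $\kappa$ proves \cref{eq:C1}.

\subsection{Optimality for the Total Variance}

Fix an integer $M$. Identify $\mathbb R^{2M}$ with $\mathbb C^M$, with inner product $\operatorname{Re}\sum_n\bar z_nz_n'$. Let $\Omega$ multiply the $n$th component by $2\pi\mathrm in$, so that $e^{\Omega}=1$. With $Z=\sum_{n=1}^Mn^{-2}$, define the orthonormal vectors
\begin{equation}
 \Gamma_n=\frac1{n\sqrt Z},\qquad q_n=\frac{\mathrm i}{\sqrt M}.
\end{equation}
They satisfy $\Omega\Gamma=\omega q$ with $\omega=2\pi\sqrt{M/Z}$. Let $P$ project onto their real orthogonal complement, and choose
\begin{equation}
 S=\epsilon\,qq^\intercal+\Big(\frac{\epsilon}{4M}\Big)^2\Gamma\Gamma^\intercal+\epsilon^{5/4}P .
\end{equation}
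All estimates below are for $\epsilon\to0$ at fixed $M$.

In $S^{-1/2}\Omega S^{-1/2}$, the entries connecting $\Gamma$ and $q$ have magnitude $4M\omega\epsilon^{-3/2}$. The entries connecting $\Gamma$ to the range of $P$ vanish, since $\Omega\Gamma$ is parallel to $q$. All other entries are $O(\epsilon^{-5/4})$. Hence
\begin{equation}
 \kappa_A^2=\frac{64\pi^2M^3}{Z\epsilon^3}\,[1+o(1)].
 \label{eq:kA}
\end{equation}

The time average of $\gamma$ is $\int_0^1(1-s)e^{sA}\,\dd s\;\xi$. The matrix in this expression equals $-\Omega^{-1}+O(\epsilon)$ and is invertible for small $\epsilon$. We can therefore choose $\xi=-\Omega\Gamma+O(\epsilon)$ so that the time average is exactly $\Gamma$. First-order perturbation theory gives
\begin{equation*}
 e^A-1=-\epsilon U+O(\epsilon^{5/4}),\qquad
 U=\int_0^1e^{-s\Omega}qq^\intercal e^{s\Omega}\,\dd s .
\end{equation*}
The matrix $U$ commutes with $\Omega$, because it is an average over a full period. Thus
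\begin{equation}
 \gamma(1)=A^{-1}(e^A-1)\xi=\epsilon\,U\Gamma+O(\epsilon^{5/4}).
\end{equation}
To evaluate $U\Gamma$, note that
\begin{equation*}
 q\cdot e^{s\Omega}\Gamma=\frac1{\sqrt{MZ}}\sum_{n=1}^M\frac{\sin 2\pi ns}{n}.
\end{equation*}
Multiplying by $(e^{-s\Omega}q)_n=\mathrm ie^{-2\pi\mathrm ins}/\sqrt M$ and integrating gives $U\Gamma=\Gamma/(2M)$. To leading order, \cref{eq:matrix} then yields
\begin{equation}
 \Psi_A=\frac{\epsilon^2}{8M^2},\qquad V_A\simeq\frac{\epsilon^2}{4M^2},\qquad \Delta_A\simeq\frac{\epsilon}{M}.
\end{equation}
Combining these with \cref{eq:kA}, we obtain
\begin{equation}
 \left(\frac{\Delta_A}{\Psi_A+V_A}\right)^3\simeq\left(\frac{8M}{3\epsilon}\right)^3\simeq\frac{6Z}{\pi^2}\,\frac{4\kappa_A^2}{81}.
\end{equation}

The quantity $\kappa_A$ is continuous in $\epsilon$ and diverges as $\epsilon\to0$. For every large $\kappa$, we can therefore choose a small $\epsilon$ with $\kappa_A=\kappa-1$. \Cref{lem:real} gives
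\begin{equation}
 \liminf_{\kappa\to\infty}\frac{C_2(\kappa)}{(4\kappa^2/81)^{1/3}}\ge\left(\frac{6Z}{\pi^2}\right)^{1/3}.
\end{equation}
Since $Z\to\pi^2/6$ as $M\to\infty$, this proves \cref{eq:C2}.

\begin{thebibliography}{99}

\bibitem{kubo} R. Kubo, Statistical-mechanical theory of irreversible processes. I, J. Phys. Soc. Jpn. \textbf{12}, 570 (1957).

\bibitem{agarwal} G. S. Agarwal, Fluctuation-dissipation theorems for systems in non-thermal equilibrium and applications, Z. Phys. \textbf{252}, 25 (1972).

\bibitem{baiesi} M. Baiesi, C. Maes, and B. Wynants, Nonequilibrium linear response for Markov dynamics, I: Jump processes and overdamped diffusions, J. Stat. Phys. \textbf{137}, 1094 (2009).

\bibitem{seifert} U. Seifert and T. Speck, Fluctuation-dissipation theorem in nonequilibrium steady states, Europhys. Lett. \textbf{89}, 10007 (2010).

\bibitem{dechant} A. Dechant and S.-i. Sasa, Fluctuation-response inequality out of equilibrium, Proc. Natl. Acad. Sci. USA \textbf{117}, 6430 (2020).

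\bibitem{kwon} E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, Fluctuation-response inequalities for kinetic and entropic perturbations, arXiv:2411.18108 (2024).

\bibitem{zhenglu} J. Zheng and Z. Lu, Unified linear fluctuation-response theory arbitrarily far from equilibrium, Phys. Rev. E \textbf{112}, 064103 (2025), arXiv:2501.01050.

\bibitem{frr1} T. Aslyamov, K. Ptaszy\'nski, and M. Esposito, Nonequilibrium fluctuation-response relations: From identities to bounds, Phys. Rev. Lett. \textbf{134}, 157101 (2025).

\bibitem{frr2} K. Ptaszy\'nski, T. Aslyamov, and M. Esposito, Nonequilibrium fluctuation-response relations for state observables, arXiv:2412.10233 (2024).

\bibitem{frr3} K. Ptaszy\'nski, T. Aslyamov, and M. Esposito, Nonequilibrium fluctuation-response relations for state-current correlations, arXiv:2506.08877 (2025).

\bibitem{dfrr} T. Aslyamov and M. Esposito, Dynamical fluctuation-response relations, arXiv:2604.24626 (2026).

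\bibitem{vu} T. Van Vu, V. T. Vo, R. Bao, and K. Saito, Exact finite-time fluctuation-response relations for Markov processes: A martingale framework, arXiv:2611.26267 (2026).

\bibitem{memory} J. Zheng and Z. Lu, The memory hidden in response fluctuations: Trajectory-level fluctuation-response theory and inequalities for non-Markovian jump dynamics, arXiv:2608.20328 (2026).

\bibitem{itur} G. Bakewell-Smith, F. Girotti, M. Gu\c{t}\u{a}, and J. P. Garrahan, Inverse thermodynamic uncertainty relations: General upper bounds on the fluctuations of trajectory observables, arXiv:2210.04983 (2022).

\bibitem{bebon} R. Bebon and A. Godec, Thermodynamic concentration inequalities: Controlling uncertainty in finite-time and small-sample thermodynamic inference, arXiv:2609.04162 (2026).

\bibitem{bremaud} P. Br\'emaud, \emph{Point Processes and Queues: Martingale Dynamics} (Springer, New York, 1981).

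\bibitem{klo} T. Komorowski, C. Landim, and S. Olla, \emph{Fluctuations in Markov Processes: Time Symmetry and Martingale Approximation} (Springer, Berlin, 2012).

\bibitem{ohga} N. Ohga, S. Ito, and A. Kolchinsky, Thermodynamic bound on the asymmetry of cross-correlations, Phys. Rev. Lett. \textbf{131}, 077101 (2023).

\bibitem{thomee} V. Thom\'ee, \emph{Galerkin Finite Element Methods for Parabolic Problems}, 2nd ed. (Springer, Berlin, 2006), Chap.~12.

\bibitem{hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).

\end{thebibliography}

\end{document}
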